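# Optimal multi-spin coding for Ising spin glasses with arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a multi-spin coded simulated annealing algorithm for Ising spin glasses with arbitrary real couplings and fields on graphs of any degree. Every replica follows the Metropolis dynamics exactly. For large batches of replicas, updating a word of spins at a site of degree $d$ takes $O(d+1)$ expected operations whenever the ratio of couplings and fields to temperature is polynomially bounded in $d$. This cost is optimal and depends neither on the word length nor on the precision of the couplings. With Boolean operations alone, the replicas within a word are independent, as are any three replicas. With bit compression instructions, all replicas are independent. The results are proved operation counts, and no timings are reported.

## 1. Introduction

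Simulated annealing [1] searches for the minimum of a cost function by running a Monte Carlo simulation at a slowly decreasing temperature. We apply it to the Ising spin glass

$$H=\sum_{i<j}J_{ij}s_is_j+\sum_i h_is_i,\qquad s_i=\pm1,$$

with $N$ spins and $M$ non-zero couplings. Since the ground state problem is NP-hard [2], the annealing is usually repeated many times, and the cost of one spin update determines how many repetitions are affordable.

The fastest codes of Isakov, Zintchenko, Rønnow and Troyer [3] use multi-spin coding [4]. They store the same spin of $Q=64$ replicas in one word and reach 50 spin flips per nanosecond. These codes have two limitations. First, they need a small degree and small integer couplings. General couplings are left to a single-spin code which is about twenty times slower. Second, speed is traded against independence. Their *approach one* shares a random number within a word, which correlates the replicas. Their *approach two*, based on Ref. [5], avoids this but needs about $\log_2Q+2$ rounds per update.

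Later work has addressed these limitations in special cases. Fernandez et al. [6] multi-spin coded Gaussian couplings on the square lattice, with a rule specific to four neighbours. For Gaussian couplings on the cubic lattice, Chilin et al. [7] use one byte, one table lookup and one random number per system. Watanabe et al. [8] accelerated the generation of biased bits, still at a cost of order $\log Q$ for a generic probability. The GPU code of Bisson et al. [9] for the ferromagnet draws 32 random numbers per 64 spins. Microcanonical annealing [10] saves random numbers by changing the dynamics.

In this paper we remove both limitations and leave the dynamics unchanged. We call a bit position in a word a *lane*, and store a *batch* of $mQ$ replicas in $m$ words per site.

**Theorem 1.** *For a site $i$ of degree $d$ at inverse temperature $\beta$, let*

$$B=\beta\max\Big(|h_i|,\max_j|J_{ij}|\Big),\qquad \kappa=1+\frac{\log(1+B)}{\log(d+2)} .$$

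*An exact Metropolis update of this site in all $mQ$ replicas can be performed in*

$$O\big(\kappa\,(d+1)\,(m+\log^4Q)\big) \tag{1}$$

*expected operations. For any schedule, any fixed order of sites and independent initial states, there are two versions.*

*(a) The spins are manipulated by bitwise Boolean operations only, and an update uses $O(m+Q\log(mQ))$ random bits on average. The trajectories of a set of replicas are mutually independent whenever at most one lane occurs more than once in the set. This covers every word, every lane and any three replicas.*

*(b) If shifts, bit counting, bit compression and bit expansion are also available, all $mQ$ trajectories are mutually independent.*

The factor $\kappa$ is bounded whenever $B$ is bounded by a polynomial in $d+2$. For $m\ge\log^4Q$ the cost per word is then of the order needed to read the neighbours. To our knowledge no earlier method achieves this for real couplings and general degree. The algorithm also applies to the fixed-temperature sweeps of parallel tempering, with one batch per temperature.

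## 2. Optimisations

An exact update needs only a few bits of the acceptance probability on average. In a word of $Q$ independent replicas, however, some lane typically needs about $\log_2Q$ bits and holds up all the others. We avoid this by deciding how many bits each lane needs *before* looking at the spins. The decisions are arranged so that the unfinished lanes of two words fit into one.

We charge one unit for a bitwise operation, a test for zero, a memory access, an operation on indices, or a word of independent fair random bits. We also charge one unit for reading up to $Q$ consecutive binary digits of $\beta|J_{ij}|$ or $\beta|h_i|$. For machine numbers this is a multiplication and a shift. Numbers that differ between lanes are *bit-sliced*, with one word per binary digit. For $b$-bit numbers, addition and comparison then cost $O(b)$ and multiplication costs $O(b^2)$.

### 2.1. Computation of $\Delta E$

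We treat the field as a coupling to a fixed spin, so that the site has $n=d+1$ bonds. Let $\gamma_k$ be $2\beta$ times the magnitude of the $k$th coupling. Let $z_k=1$ if that bond has negative energy and $z_k=0$ otherwise. The word $z_k$ is obtained with two XOR operations. Flipping the spin changes the energy by $\Delta E$, where

$$x=\beta\Delta E=\sum_{k=1}^n\gamma_kz_k-\sum_{k=1}^n\gamma_k(1-z_k). \tag{2}$$

Even a rough value of $x$ may require about $\log_2 n$ bits of each $\gamma_k$, so adding the terms one by one would cost $n\log n$. We remove the logarithm by grouping equal digits, as in the bucket method for products of powers [11].

**Lemma 2.** *Let $g_1,\dots,g_n\in[0,2^b)$ be integers common to all lanes. Then $\sum_kg_kz_k$ can be computed in all lanes with $O\big(n+nb/\log(n+1)\big)$ operations.*

*Proof.* Put $u=\lceil\frac12\log_2(n+1)\rceil$ and $D=2^u$, and write each $g_k$ with $\lceil b/u\rceil$ digits in base $D$.

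Fix a digit position and sort the indices $k$ by their digit $v$, at cost $O(n+D)$. For each $v$, compute the sum $N_v$ of the corresponding $z_k$ with a balanced tree of adders. The trees cost $O(n\sum_{j\ge1}j2^{-j})=O(n)$ in total. The contribution of this position is

$$W=\sum_v vN_v=\sum_{v\ge1}(N_v+\dots+N_{D-1})<2^{3u}.$$

Running sums give $W$ with $2D$ additions of $O(u)$-bit numbers, at cost $O(Du)=O(n)$.

Finally, combine the positions starting from the least significant. The carry stays below $2^{2u+1}$, so this adds $O(u)$ operations per position. ∎

### 2.2. Approximate acceptance probabilities

The Metropolis rule flips the spin with probability $a(x)=\min(1,e^{-x})$.

**Lemma 3.** *For each integer $\ell\ge0$, a number $\tilde a_\ell$ with $|\tilde a_\ell-a(x)|\le2^{-\ell-3}$ can be computed in all lanes with $O(C_\ell)$ operations, where*

$$C_\ell=n(\kappa+\ell)+(\ell+1)^3 .$$

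*It has $O(\ell+1)$ bits and depends only on the bits $z_k$ of its own lane.*

*Proof.* Put $r=\ell+5$, $T=2^r$ and $t=r+\lceil\log_2n\rceil$. Replace each $\gamma_k$ in eq. (2) by $2^{-t}\lfloor2^t\gamma_k\rfloor$ and call the result $\tilde x$. Then $|\tilde x-x|\le1/T$, and hence $|a(\tilde x)-a(x)|\le1/T$.

The integers $\lfloor2^t\gamma_k\rfloor$ have at most $b=t+\lceil\log_2(1+2B)\rceil$ bits, and $b/\log(n+1)=O(\kappa+\ell)$. By Lemma 2 we obtain $\tilde x$, and from it

$$y=\min\big(1,\max(0,1-\tilde x/T)\big),$$

in $O(n(\kappa+\ell))$ operations.

We claim that $|y^T-a(\tilde x)|\le1/T$. For $\tilde x\le0$ both terms equal one. For $\tilde x\ge T$ the difference is at most $e^{-T}$. In between, $e^{\tilde x/T}\ge1+\tilde x/T$ and Bernoulli's inequality give

$$0\le e^{-\tilde x}-y^T\le e^{-\tilde x}\Big[1-\big(1-\tilde x^2/T^2\big)^T\Big]\le\frac{\tilde x^2e^{-\tilde x}}{T}\le\frac1T .$$

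Now square $y$ a total of $r$ times, truncating $y$ and every product to $2r+1$ fractional bits. This costs $O(r^3)$. Each squaring at most doubles the existing error and adds $2^{-2r-1}$, so the final rounding error is below $1/T$. The three errors sum to at most $3/T<2^{-\ell-3}$. ∎

### 2.3. Choosing the precision in advance

An event of probability $a$ can be sampled by drawing a geometric index and returning the corresponding binary digit of $a$ [12,13]. However, no approximation of fixed accuracy determines that digit, because $a$ may lie arbitrarily close to a dyadic rational. Sampling from converging bounds [14] stops at a time that depends on $a$, and therefore on the spins. We use redundant digits instead, a standard device in computer arithmetic [15].

Starting from $L_0=0$, define

$$\tilde\rho_\ell=2^\ell(\tilde a_\ell-L_\ell),\qquad
j_\ell=\begin{cases}0&\tilde\rho_\ell<3/8,\\ 1&3/8\le\tilde\rho_\ell<5/8,\\ 2&\tilde\rho_\ell\ge5/8,\end{cases}\qquad
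L_{\ell+1}=L_\ell+j_\ell\,2^{-\ell-2}. \tag{3}$$

Given $L_\ell$, this step costs $O(C_\ell)$.

**Lemma 4.** *Let $K$ be a random integer with $\Pr(K=\ell)=2^{-\ell-1}$ for $\ell\ge0$, and let $c$ be an independent fair bit. Then $j_K+c\ge2$ with probability exactly $a(x)$.*

*Proof.* We show by induction that $\rho_\ell=2^\ell(a-L_\ell)$ lies in $[0,1]$. This is clear for $\ell=0$. By Lemma 3, $|\tilde\rho_\ell-\rho_\ell|\le1/8$. In the three cases of eq. (3), $\rho_\ell$ therefore lies in $[0,\frac12]$, $[\frac14,\frac34]$ and $[\frac12,1]$ respectively. In each case $\rho_{\ell+1}=2\rho_\ell-j_\ell/2$ lies in $[0,1]$.

It follows that $L_\ell\to a$, that is,

$$a=\sum_{\ell\ge0}2^{-\ell-1}\,\frac{j_\ell}{2}.$$

Given $K=\ell$, the event $j_\ell+c\ge2$ has probability $j_\ell/2$. ∎

A replica thus passes through levels $\ell=0,1,\dots$, continuing from each with probability $1/2$ regardless of its spins. The digit at its last level decides the flip.

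### 2.4. Merging of words

A *packet* at level $\ell$ consists of the words $z_1,\dots,z_n$, the bit-sliced number $L_\ell$, and a mask `live` marking the lanes whose decision is still needed. We start with $m$ packets in which all lanes are live.

At each level we draw one random word `A` for the whole batch and one random bit `b` per packet. A packet with `b = 0` continues in the lanes where `A` is one. A packet with `b = 1` continues in the other lanes. Two packets with different bits can therefore be merged without moving any replica out of its lane.

```
refine(packets, level):
  A, G = two random words
  for each packet P:
    compute the digits of eq. (3) and update P.L
    j1, j2 = masks of the lanes with digit >= 1 and digit == 2
    P.b, g = two random bits
    P.go   = P.b ? ~A : A
    P.flip = j2 | (j1 & (g ? ~G : G))
    P.live = P.live & P.go
  form as many disjoint pairs (P0, P1) with P0.b = 0, P1.b = 1 as possible
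  the successor of a pair is (A & P0) | (~A & P1), word by word
  the successor of an unpaired packet is a copy of it
  discard the successors with live == 0
  if any successor remains: refine(successors, level + 1)
  for each packet P whose successor P' was kept:
    P.flip = (P.go & P'.flip) | (~P.go & P.flip)
```

After the call at level zero, each spin word is XORed with its mask `flip`.

A live replica with `go = 1` carries its own data into the successor and receives its decision from there. A live replica with `go = 0` stops, and flips if and only if $j_\ell+c\ge2$. Here $c$ is the XOR of `g` with its lane of `G`. Every replica therefore applies the rule of Lemma 4.

**Correlations.** Consider a set of replicas in which no lane occurs twice, except possibly lane $q_0$. Condition on all random bits drawn before level $\ell$. These determine which replicas are live and which packets they occupy. A live replica in lane $q$ of packet $P$ receives the two bits

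$$(A_q,G_q)\oplus(b_P,g_P).$$

This is simple tabulation hashing [16].

The live members of the set in lane $q_0$ occupy different packets. Their pairs of bits are therefore independent and uniform, even given $A$ and $G$. Every other member has a lane $q$ of its own. Given all packet bits and $(A_{q_0},G_{q_0})$, these members receive independent uniform pairs through $(A_q,G_q)$.

At every level, then, the live members of the set receive independent fair bits. By induction on the level, their variables $(K,c)$ are independent and have the law required in Lemma 4.

These variables do not depend on the spins, and fresh bits are drawn at every update. The trajectory of a replica is a function of its initial state and its own sequence of variables $(K,c)$. The trajectories in the set are consequently independent, and each is an exact Metropolis trajectory.

**Cost.** Let $m_\ell$ be the number of packets at level $\ell$. Suppose that $m^0$ of them draw `b = 0` and $m^1$ draw `b = 1`. Then $m_{\ell+1}\le\max(m^0,m^1)$. Since $m^0-m^1$ has mean zero and variance $m_\ell$,

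$$\mathbb E[m_{\ell+1}\mid m_\ell]\le\tfrac12\big(m_\ell+\sqrt{m_\ell}\big)\le\tfrac34m_\ell+\tfrac14. \tag{4}$$

Hence $\mathbb E\,m_\ell\le(3/4)^\ell m+1$. Every packet also contains a live replica, and the expected number of live replicas is $mQ2^{-\ell}$. Together these bounds give

$$\mathbb E\,m_\ell\le(3/4)^\ell m+\min\big(1,\,mQ2^{-\ell}\big). \tag{5}$$

Processing a packet, including the merge and the return of its result, costs $O(C_\ell)$. With $\Lambda=\log_2(2mQ)$,

$$\sum_{\ell\ge0}C_\ell\,\mathbb E\,m_\ell=O\big(n\kappa m+n\kappa\Lambda+n\Lambda^2+\Lambda^4\big).$$

Since $\Lambda^4=O(m+\log^4Q)$, this proves eq. (1).

The algorithm draws two random words per level and two random bits per packet. On average there are at most $\sum_\ell\min(1,mQ2^{-\ell})=O(\Lambda)$ levels and $O(m+\Lambda)$ packets. This completes the proof of Theorem 1(a).

### 2.5. Fully independent replicas

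Bit compression moves the bits selected by a mask to the low end of a word, and bit expansion reverses this. On x86 processors these are the instructions PEXT and PDEP.

When they are available, let every packet draw its own random words for `go` and for $c$. Compress the live lanes that continue and concatenate them into full packets, with at most one partial packet left over. On return, expand the results into their original lanes. This takes $O(1)$ operations for each word of a packet.

No random bit is now shared, so all replicas are independent. Moreover, $\mathbb E\,m_\ell\le m2^{-\ell}+1$ and $\mathbb E\,m_\ell\le mQ2^{-\ell}$. Equation (5) and the cost bound therefore remain valid, which proves Theorem 1(b).

## 3. Optimising annealing strategies

Each replica has the law of an ordinary annealing run, so schedules and annealing times optimised for a single-spin code carry over unchanged. It remains to choose the number of repetitions.

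Let $p$ be the probability that one run of $S$ sweeps ends in a ground state. Independent runs reach 99% success after $\lceil\ln0.01/\ln(1-p)\rceil$ repetitions, which is about $\ln(100)/p$ for small $p$. This applies directly to version (b).

For version (a), we run independent batches of $R=mQ$ replicas. Let $X$ be the number of successes in a batch and put $\mu=Rp$. Pairwise independence suffices here, as in two-point sampling [17]. Bonferroni's inequality and the bound $\Pr(X>0)\ge(\mathbb EX)^2/\mathbb EX^2$ give

$$\Pr(X=0)\le\min\Big(1-\mu+\frac{\mu^2}{2},\ \frac1{1+\mu}\Big).$$

For $\mu\le1/2$, the first expression is at most $e^{-\mu}+\mu^3/6\le e^{-\mu+\mu^3/3}$. It is then enough to run

$$R+\frac{\ln100}{p\,(1-\mu^2/3)}$$

replicas. For a fixed batch size this is asymptotic to the number of independent runs as $p\to0$. For $\mu>1/2$ a batch fails with probability at most $2/3$, and twelve batches suffice.

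Choosing $m=\lceil\log_2^4Q\rceil$ and summing eq. (1) over the sites gives the total annealing time.

**Corollary 5.** *For every instance and schedule, both versions produce a ground state with probability at least 99% in an expected number of operations*

$$O\Big(\kappa_{\max}\,(N+M)\,S\,\Big[\frac1{pQ}+\log^4Q\Big]\Big),$$

*where $\kappa_{\max}$ is the largest value of $\kappa$ over all sites and sweeps.*

On hard instances with bounded $\kappa_{\max}$, multi-spin coding thus saves the full factor $Q$ over the cost $(N+M)S/p$ of a plain implementation, whatever the couplings and the graph.

## 4. Operation counts

### 4.1. Lower bounds

The dependence on the degree in Theorem 1 cannot be improved.

**Proposition 6.** *Take unit couplings, zero field and $\beta=1$. An exact update of a site of degree $d\ge1$, given only the spin words, reads on some input at least $0.43\,md$ words on average.*

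*Proof.* Let every replica have exactly $k=\lfloor d/2\rfloor+1$ bonds of negative energy at the site. Then $\Delta E\in\{2,4\}$, so the flip probability is at most $e^{-2}$. Reversing any one of these $k$ neighbours in one replica raises its flip probability to one.

Run the algorithm on both inputs with the same random bits. The outcomes can differ only if the altered word is read. It is therefore read on the first input with probability at least $1-e^{-2}$. Summing over the $mk$ such words proves the claim. ∎

The logarithm in approach two cannot be removed by a Boolean algorithm that handles one word at a time. Some sharing of work between words is therefore necessary.

**Proposition 7.** *Suppose an algorithm updates a single word exactly, with pairwise independent lanes. Suppose also that it forms its output by bitwise Boolean operations from the spin words, random words and the all-zero word, under arbitrary control flow. Then on some input it draws more than $k=\lfloor\frac18\log_2Q\rfloor$ random words with probability at least $1-44/\sqrt Q$.*

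*Proof.* Put all replicas in the same state, with flip probability $1/3$. Consider the $2^k$ patterns that a lane can see in the first $k$ random words. By Chebyshev's inequality and a union bound, all their frequencies lie within $4^{-k}/6$ of $2^{-k}$, except with probability at most $36\cdot16^k/Q$.

Suppose the frequencies are this close and at most $k$ words are drawn. The output in each lane is then the same Boolean function of its pattern. The fraction of flipped lanes is thus within $2^{-k}/6$ of a multiple of $2^{-k}$. Since $1/3$ is at distance $2^{-k}/3$ from the nearest such multiple, the fraction differs from $1/3$ by at least $2^{-k}/6$.

By pairwise independence the fraction has variance $2/(9Q)$, so this deviation has probability at most $8\cdot4^k/Q$. The two probabilities sum to at most $44/\sqrt Q$. ∎

### 4.2. Comparison with earlier methods

Table 1 compares the cost of $Q$ attempted updates. For real couplings and bounded degree, the gain over the single-spin code of Ref. [3] is of order $Q$. For general degree it is at least of order $\alpha Q$, where $\alpha$ is the acceptance rate. Ref. [3] reports $\alpha\approx0.15$ for typical schedules.

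| Method | Couplings | Order of cost | Replicas |
|---|---|---|---|
| Single-spin code with stored $\Delta E$ [3] | real | $Q(1+\alpha d)$ | independent |
| Approach one [3] | small integers | $d$ | correlated |
| Approach two [3,5] | small integers | at least $d+\log Q$ | independent |
| Theorem 1(a) | real | $d$ | independent within words, lanes and triples |
| Theorem 1(b) | real | $d$ | independent |

*Table 1. Operations per word at a site of degree $d\ge1$, for bounded $\kappa$ and $m\ge\log^4Q$.*

The number of packets is small even for moderate batches. Take $Q=64$ and $m=128$. By Jensen's inequality we may iterate the first bound in eq. (4) on the expectations. Doing so up to $\ell=12$, and using $mQ2^{-\ell}$ thereafter, gives fewer than 305 packets and at most 15 levels on average. Version (a) thus processes fewer than 2.4 packets per word, against about eight rounds in approach two. It consumes fewer than 40 words of random bits for the whole batch, against 128 random numbers in approach one.

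A packet costs more than a round of approach two, and we have not optimised the constants in Lemmas 2 and 3. The algorithm has not been implemented. We therefore make no claim about wall-clock speed on the $\pm1$ chimera benchmark of Ref. [3], where approach one may well remain faster.

## References

[1] S. Kirkpatrick, C. D. Gelatt, M. P. Vecchi, Science 220 (1983) 671.

[2] F. Barahona, J. Phys. A 15 (1982) 3241.

[3] S. V. Isakov, I. N. Zintchenko, T. F. Rønnow, M. Troyer, Optimised simulated annealing for Ising spin glasses, Comput. Phys. Commun. 192 (2015) 265, arXiv:1401.1084.

[4] G. Bhanot, D. Duke, R. Salvador, J. Stat. Phys. 44 (1986) 985.

[5] L. Pierre, T. Giamarchi, H. J. Schulz, J. Stat. Phys. 48 (1987) 135.

[6] L. A. Fernandez, E. Marinari, V. Martin-Mayor, G. Parisi, J. J. Ruiz-Lorenzo, Universal critical behavior of the 2d Ising spin glass, arXiv:1604.04533, Appendix B.

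[7] C. Chilin, E. Marinari, V. Martin-Mayor, G. Parisi, J. J. Ruiz-Lorenzo, D. Yllanes, Cluster moves with an entropic reservoir accelerate low-temperature simulations of three-dimensional spin glasses, arXiv:2605.25872.

[8] H. Watanabe, S. Morita, S. Todo, N. Kawashima, Fast algorithm for generating random bit strings and multispin coding for directed percolation, arXiv:1808.05009.

[9] M. Bisson et al., Massive-scale simulations of 2D Ising and Blume-Capel models on rack-scale multi-GPU systems, arXiv:2502.18624.

[10] M. Bernaschi et al., Microcanonical simulated annealing: massively parallel Monte Carlo simulations with sporadic random-number generation, arXiv:2506.16240.

[11] N. Pippenger, On the evaluation of powers and monomials, SIAM J. Comput. 9 (1980) 230.

[12] D. E. Knuth, A. C. Yao, The complexity of nonuniform random number generation, in: Algorithms and Complexity, Academic Press, 1976, p. 357.

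[13] P. Flajolet, M. Pelletier, M. Soria, On Buffon machines and numbers, arXiv:0906.5560.

[14] K. Łatuszyński, I. Kosmidis, O. Papaspiliopoulos, G. O. Roberts, Simulating events of unknown probabilities via reverse time martingales, arXiv:0907.4018.

[15] A. Avizienis, Signed-digit number representations for fast parallel arithmetic, IRE Trans. Electron. Comput. EC-10 (1961) 389.

[16] J. L. Carter, M. N. Wegman, Universal classes of hash functions, J. Comput. Syst. Sci. 18 (1979) 143.

[17] B. Chor, O. Goldreich, On the power of two-point based sampling, J. Complexity 5 (1989) 96.
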